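\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short construction of renormalized solutions of the Vlasov-Maxwell-Boltzmann system without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and complete proof of a theorem of Ars\'enio and Saint-Raymond: for every cross-section in the class of Alexandre and Villani and all data of finite relative entropy, the Vlasov-Maxwell-Boltzmann system has a global renormalized solution with a defect measure. The solution is the limit of a splitting scheme in which neither the data nor the fields are regularized. Strong compactness comes from a weak convergence argument instead of a regularity estimate. The bound on the defect measure by the entropy dissipation follows from a pointwise inequality and Fatou's lemma.

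\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte et compl\`ete d'un th\'eor\`eme d'Ars\'enio et Saint-Raymond sur le syst\`eme de Vlasov-Maxwell-Boltzmann sans troncature angulaire. Les solutions sont obtenues par un sch\'ema \`a pas fractionnaires, et leur compacit\'e forte par un argument de convergence faible. Une in\'egalit\'e ponctuelle permet ensuite de majorer la mesure de d\'efaut.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the system
\begin{gather*}
\partial_t f+v\cdot\nabla_x f+(E+v\wedge B)\cdot\nabla_v f=Q(f,f),\\
\partial_tE-\nabla_x\wedge B=-j,\qquad \partial_tB+\nabla_x\wedge E=0,\qquad
\nabla_x\cdot E=\rho-1,\qquad \nabla_x\cdot B=0,
\end{gather*}
where $t\ge0$, $x,v\in\R^3$, $f\geq0$, $\rho=\int f\,dv$ and $j=\int fv\,dv$. The collision operator is
\[
Q(f,f)=\int_{\R^3\times\mathbb S^2}b(z,\sigma)\,(f'f_*'-ff_*)\,dv_*d\sigma,\qquad
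z=v-v_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|z|}2\sigma .
\]
The cross-section $b\geq 0$ depends only on $|z|$ and on the angle $\theta$ between $z$ and $\sigma$. The sign $\iiint$ will always denote integration in $dv\,dv_*d\sigma$. We call \emph{collision symmetry} the involution $(v,v_*,\sigma)\mapsto(v',v_*',z/|z|)$, which preserves this measure, $|z|$ and $\theta$. With $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, set
\[
\eta(f)=f\log\frac fM-f+M,\qquad H(f)=\int\eta(f)\,dv,\qquad
D(f)=\frac14\iiint b\,(f'f_*'-ff_*)\log\frac{f'f'_*}{ff_*}.
\]
The last integrand is understood to be $0$ if both products vanish and $+\infty$ if only one does, so it is lower semi-continuous. For $U=(f,E,B)$, the basic estimate is
\begin{equation}\label{entropy}
\cH(U(t))+\int_0^t\!\!\int D(f)\,dxds\le\cH(U^\ini),\qquad
\cH(U)=\int\Big(H(f)+\frac{|E|^2+|B|^2}2\Big)dx .
\end{equation}
Young's inequality $fw\le\eta(f)+M(e^w-1)$, with $w=(1+|v|^2)/4$, shows that
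\begin{equation}\label{young}
\int f\,(1+|v|^2+\log^+f)\,dv\le C(1+H(f)).
\end{equation}

Since the fields are merely square integrable, the theory of DiPerna and Lions \cite{DL} does not extend to this system. For cutoff cross-sections, Lions \cite{L94} obtained measure-valued solutions, while Guo \cite{Guo} constructed smooth solutions near equilibrium. Without fields and without cutoff, Alexandre and Villani \cite{AV} built renormalized solutions with a defect measure. (A recent preprint \cite{LN} announces that this measure vanishes for hard potentials, again without fields.) Ars\'enio and Saint-Raymond \cite{ASR} observed that the strong compactness produced by grazing collisions survives the Lorentz force. They deduced an existence theorem for the full system, together with a bound on the defect measure. Their proof combines the method of \cite{AV}, the regularity estimate of \cite{ADVW}, velocity averaging and a regularization of the system which is not spelled out. For details they refer to the monograph \cite{book}, whose preface defers the long-range case to a second volume. We know of no other proof.

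Here we prove both results of \cite{ASR} in full (Theorems \ref{existence} and \ref{refined}). The argument is simpler in three respects.

First, no regularized Vlasov-Maxwell system has to be solved. We alternate free propagation with the part of the system that is local in $x$. The latter is just the homogeneous Boltzmann equation seen in a rigidly moving frame. The scheme starts from the given data and satisfies the entropy inequality exactly. Energy-conserving splittings of this type are used in numerical analysis \cite{CCZ}, and the convergence of a splitting for the cutoff Boltzmann equation is proved in \cite{DM}.

Second, the coercivity estimate of \cite{ADVW} is replaced by Lemma \ref{velocity}, which uses only that the total cross-section is infinite. It needs no cancellation lemma, no lower bound on the mass and no product structure of $b$. It goes back to two ideas of Lions: the compactness of the gain term \cite{L94} (see \cite{BD98} for a Fourier proof), and its application to $\sqrt f$ \cite{L98}. Compare also \cite[Section 7.1]{book}.

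Third, the bound on the defect measure is reduced to an inequality between four real numbers. It then holds for all the cross-sections considered, and not only for inverse power laws.

The renormalized collision operator is that of \cite{AV}, and we reprove the estimates needed for it. Apart from textbook analysis, the only result that we quote is the solvability of the homogeneous Boltzmann equation with a bounded cross-section.

\section{Renormalized solutions and the collision operator}

Symmetrizing $b$ under $\sigma\mapsto-\sigma$ changes neither $Q(f,f)$ nor $D(f)$. As in \cite{AV}, we may therefore take $b$ supported in $\theta\le\pi/2$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $b=b^0(\theta)|z|^{-3}+b^1(z,\sigma)$, where $b^0,b^1\geq0$, $\int b^0\theta^2d\sigma<\infty$, and
\[
m_1(z)=\int\Big(b^1(z,\sigma)+\sup_{1<r\le\sqrt2}\frac{|b^1(rz,\sigma)-b^1(z,\sigma)|}{r-1}\Big)\theta^2d\sigma\in L^1_\loc(\R^3).
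\]
\item[(H2)] As $|z|\to\infty$, $m_1(z)=o(|z|^2)$ and $\int b\,\theta^\alpha d\sigma=o(|z|^{2-\alpha})$ for some $\alpha\in[0,2]$.
\item[(H3)] $\int b(z,\sigma)\,d\sigma=\infty$ for almost every $z$.
\end{itemize}
Conditions (H1) and (H2) restate the assumptions of \cite{AV} on the kinetic singularity and on the behavior at infinity. Condition (H3) is implied by their angular assumption, namely $b\ge\Phi_0(|z|)b_0(\theta)$ with $\Phi_0$ continuous, $\Phi_0>0$ away from $0$ and $\int b_0\,d\sigma=\infty$.

We approximate $b$ by the bounded cross-sections
\[
b_k=\min(b^0,k)\min(|z|^{-3},k^3)+\min(b^1,k)\ \uparrow\ b,
\]
and write $Q_k$, $D_k$ for the corresponding objects. Put $c=\cos(\theta/2)$, and let $\phi$ be the azimuth of $\sigma$ around $z$. For fixed $v_*$ and $\theta$, the image of $dv\,d\phi$ under $(v,\phi)\mapsto v'-v_*$ is rotation invariant, and $|v'-v_*|=c|z|$. Hence, for $\psi\in L^1$,
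\begin{equation}\label{change}
\iint b_k(z,\sigma)\psi(v')\,dvd\sigma=\iint c^{-3}b_k(z/c,\sigma)\psi(v)\,dvd\sigma .
\end{equation}
This is the cancellation lemma of \cite{ADVW,AV}. It says that
\begin{equation}\label{cancel}
\int\cT_k\psi(v,v_*)\,dv=S_k*\psi(v_*),
\end{equation}
where
\[
\cT_k\psi=\int b_k(\psi'-\psi)\,d\sigma,\qquad
S_k(z)=\int\big(c^{-3}b_k(z/c,\sigma)-b_k(z,\sigma)\big)d\sigma .
\]

A function $\beta\in C^2([0,\infty))$ is called \emph{admissible} if it is bounded and concave and $|\beta'(y)|\le C/(1+y)$. Then $\beta'\geq0$, the function $\gamma(y)=y\beta'(y)-\beta(y)$ is bounded, and
\[
\Gamma(y,y')=\beta(y)+\beta'(y)(y'-y)-\beta(y')\ge0 .
\]
Following \cite{AV}, we start from the identity
\[
\beta'(f)(f'f'_*-ff_*)=f_*'\Gamma(f,f')+\gamma(f)(f_*'-f_*)+\big(f_*'\beta(f')-f_*\beta(f)\big).
\]
By the collision symmetry and \eqref{cancel}, it gives $\beta'(f)Q_k(f,f)=G_k(f)+L_k(f)$, where
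\begin{align}
G_k(f)&=\iint b_kf_*'\,\Gamma(f,f')\,dv_*d\sigma\ge0,\notag\\
\langle L_k(f),\varphi\rangle&=\int f_*\Big[S_k*\big(\gamma(f)\varphi\big)(v_*)+\int\beta(f)\,\cT_k\varphi\,dv\Big]dv_* .\label{L}
\end{align}
Let $G$ and $L$ be given by the same formulas with $b$, $S=\lim S_k$ and $\cT=\lim\cT_k$ in place of $b_k$, $S_k$ and $\cT_k$. These limits are computed in the next proof. By definition \cite{AV}, $\beta'(f)Q(f,f)=G(f)+L(f)$. We write $L^1_2=L^1((1+|v|^2)dv)$.

\begin{lemma}\label{operator}
For each $R$ there is a locally bounded function $\omega(v)=o(|v|^2)$ such that, for all $k$ and all $\varphi$ supported in $|v|\le R$,
\[
|\langle L_k(f),\varphi\rangle|+|\langle L(f),\varphi\rangle|\le C_{\beta,R}\|\varphi\|_{C^2}\int f\omega\,dv .
\]
If $f_k(t,x,v)\geq0$ is bounded in $L^\infty(dt;L^1_\loc(dx;L^1_2))$, and $f_k\to f$ almost everywhere and in $L^1_\loc$, then $L_k(f_k)\to L(f)$ in the sense of distributions on $[0,\infty)\times\R^6$.
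\end{lemma}

\begin{proof}
Let $m_2(z)=\int b\min\{1,(|z|+|z|^2)\theta^2\}\,d\sigma$. This function is locally integrable by (H1). It is $o(|z|^2)$ by (H2), because $\min(1,y^2)\le y^\alpha$. We take
\[
\omega(v_*)=1+\int_{|v|\le R+1}(m_1+m_2)(v-v_*)\,dv .
\]

Split $S_k=S_k^0+S_k^1$ according to the two terms of $b_k$. Since $c^{-3}-1$ and $c^{-1}-1$ are $O(\theta^2)$, we have $|S^1_k|\le Cm_1$, and $S_k^1$ converges almost everywhere to some $S^1$ by dominated convergence. Next,
\[
S_k^0(z)=\int\min(b^0,k)\big[\min(|z|^{-3},k^3c^{-3})-\min(|z|^{-3},k^3)\big]d\sigma
\]
is non-negative and supported in $|z|\le1/k$. Its integral $4\pi\int\min(b^0,k)\log(1/c)\,d\sigma$ increases to a finite limit $\kappa_0$. Thus $S=\kappa_0\delta_0+S^1$, and $|S_k*\psi|\le C\|\psi\|_\infty\omega$ whenever $\psi$ is supported in $|v|\le R+1$.

Denote the mean over $\phi$ by a bar. We have $|v'-v|=|z|\sin(\theta/2)$ and $\overline{v'-v}=-z\sin^2(\theta/2)$. Taylor's formula therefore gives
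\[
\tau(v,v_*):=\int b\,|\overline{\varphi'}-\varphi|\,d\sigma\le C\|\varphi\|_{C^2}\,m_2(z).
\]
Consequently $|\cT_k\varphi|\le\tau$, and $\cT_k\varphi\to\cT\varphi=\int b\,(\overline{\varphi'}-\varphi)\,d\sigma$ almost everywhere.

To integrate $\tau$ over large $v$, take a smooth $\chi\ge0$ equal to $1$ for $|v|\le R$ and to $0$ for $|v|\ge R+1$. For $|v|>R+1$, the sequence $\cT_k\chi$ is non-negative and increasing, and $\tau\le\|\varphi\|_\infty\lim\cT_k\chi$. By \eqref{cancel},
\[
\int_{|v|>R+1}\cT_k\chi\,dv=S_k*\chi(v_*)-\int_{|v|\le R+1}\cT_k\chi\,dv\le C\omega(v_*).
\]
Hence $\int\tau\,dv\le C\|\varphi\|_{C^2}\omega(v_*)$. The bracket in \eqref{L} is thus bounded by $C\|\varphi\|_{C^2}\omega(v_*)$, which proves the first claim.

For the second claim, the brackets built from $f_k$ converge locally in measure in $(t,x,v_*)$. This follows from dominated convergence and the fact that $S_k^0$ is, up to a convergent factor, an approximate identity. Since $\omega=o(|v|^2)$, we also have $f_k\omega\to f\omega$ in $L^1_\loc(dtdx;L^1(dv))$. We may therefore pass to the limit in \eqref{L}.
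\end{proof}

Following \cite{ASR}, a triple $U=(f,E,B)$ is a \emph{renormalized solution with a defect measure} with data $U^\ini$ if the following conditions hold.
\begin{itemize}
\item $0\le f\in C([0,\infty);w\text{-}L^1_\loc(dxdv))$, $(E,B)\in C([0,\infty);w\text{-}L^2)$ and $U(0)=U^\ini$.
\item The inequality \eqref{entropy} holds for every $t>0$.
\item Maxwell's equations and $\partial_t\rho+\nabla_x\cdot j=0$ hold in the sense of distributions.
\item For every admissible $\beta$, $G(f)$ is locally integrable and there is a Radon measure $\nu_\beta\ge0$ on $[0,\infty)\times\R^6$ such that
\begin{equation}\label{renormalized}
\partial_t\beta(f)+v\cdot\nabla_x\beta(f)+\nabla_v\cdot\big((E+v\wedge B)\beta(f)\big)=L(f)+G(f)+\nu_\beta .
\end{equation}
\end{itemize}
Throughout, evolution equations are tested against $C_c^\infty$ functions on $t\geq0$, the initial value appearing as a boundary term.

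\section{Approximate solutions}

We fix $U^\ini$ with $\cH(U^\ini)<\infty$, and set $h=1/k$ and $t_n=nh$.

As $b_k$ is bounded, $Q_k$ is a bounded bilinear operator on $L^1_2$. We use the following classical fact \cite{Ark}. For $0\le g_0\in L^1_2$, the equation $\partial_tg=Q_k(g,g)$ has a unique solution $g\in C^1([0,\infty);L^1_2)$ with $g(0)=g_0$. This solution is non-negative, conserves mass, momentum and energy, and depends continuously on $g_0$. It also satisfies
\begin{equation}\label{Hthm}
H(g(t))+\int_0^tD_k(g)\,ds\le H(g_0),
\end{equation}
for a reason that we recall. Suppose first that $\eps M\le g_0\le C$. By \eqref{change} with $v$ and $v_*$ exchanged, the linear map $u\mapsto\iint b_k(g_*'u'-g_*u)\,dv_*d\sigma$ is bounded on $L^\infty$ as well as on $L^1$. Also $\partial_tg\ge-Cg$. Hence $|\log g|\le C(1+|v|^2)$ on bounded time intervals, which justifies the usual computation and gives equality in \eqref{Hthm}. In general, approximate $g_0$ by $\min(g_0,N)+M/N$ and use Fatou's lemma.

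\subsection*{The local step}
At a fixed point $x$, we solve
\begin{equation}\label{local}
\partial_tf+(E+v\wedge B)\cdot\nabla_vf=Q_k(f,f),\qquad\partial_tE=-j,\qquad\partial_tB=0
\end{equation}
from data $(f_0,E_0,B)$ with $H(f_0)<\infty$. Let $g$ be the homogeneous solution issued from $f_0$, and let $\rho=\int f_0\,dv$. Let $(j,E)$ solve the linear differential system
\[
\dot j=\rho E+j\wedge B,\qquad\dot E=-j,\qquad (j,E)(0)=\Big(\int f_0v\,dv,\ E_0\Big).
\]
The flow $\Theta_t$ of $\dot v=E(t)+v\wedge B$ is a rigid motion of $\R^3$. Define $f(t,\Theta_tv)=g(t,v)$. The conservation laws for $g$ yield
\[
\int fv\,dv=\int f_0\,\Theta_tv\,dv,\qquad\int f|v|^2dv=\int f_0\,|\Theta_tv|^2dv .
\]
The first integral solves the same equation as $j$, so it equals $j$. The second then has derivative $2E\cdot j=-\frac d{dt}|E|^2$.

Rigid motions commute with $Q_k$ and preserve $D_k(g)$ and $\int g\log g\,dv$. Thus \eqref{local} holds, and so does its renormalized form (apply the chain rule to $g$, then change variables). Moreover $\rho$ is constant, and by \eqref{Hthm} the quantity $H(f)+\frac12|E|^2+\int_0^tD_k(f)\,ds$ does not exceed its initial value. The solution depends continuously on the data, hence measurably on $x$.

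\subsection*{The transport step}
Given $U^-$, we define $U^+$ by one implicit Euler step:
\begin{equation}\label{implicit}
f^++hv\cdot\nabla_xf^+=f^-,\qquad E^+-h\nabla_x\wedge B^+=E^-,\qquad B^++h\nabla_x\wedge E^+=B^- .
\end{equation}
The Maxwell operator is skew-adjoint, so the fields are well defined and their energy does not increase. The density is the average
\[
f^+=\cR f^-:=\int_0^\infty e^{-s}f^-(x-shv,v)\,ds .
\]
By Jensen's inequality,
\begin{equation}\label{J}
J:=\cR\eta(f^-)-\eta(\cR f^-)\ge0,\qquad\iint J\,dxdv=\int\big(H(f^-)-H(f^+)\big)dx .
\end{equation}
Since $v\cdot\nabla_xf^+\in L^1_\loc$, the chain rule applies and gives
\begin{equation}\label{jump}
\beta(f^+)+hv\cdot\nabla_x\beta(f^+)=\beta(f^-)+\Gamma(f^+,f^-).
\end{equation}

\subsection*{The scheme}
Let $U_k(0)=U^\ini$. On each interval $[t_n,t_{n+1})$, let $U_k$ evolve by the local step. At each time $t_n$, $n\ge1$, obtain $U_k(t_n)$ from the left limit $U_k(t_n^-)$ by the transport step. Denote by $J^n$ and $\Gamma^n$ the corresponding terms $J$ and $\Gamma(f^+,f^-)$, and introduce the non-negative measures
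\[
\delta^h=h\sum_{n\ge1}\delta_{t_n},\qquad\mu_k=\sum_{n\ge1}\delta_{t_n}\Gamma^n,\qquad\pi_k=\sum_{n\ge1}\delta_{t_n}\int J^ndv .
\]
By construction,
\begin{gather}
\cH(U_k(t))+\int_0^t\!\!\int D_k(f_k)\,dxds+\pi_k([0,t]\times\R^3)\le\cH(U^\ini),\label{entropyk}\\
\partial_t\beta(f_k)+\delta^h\,v\cdot\nabla_x\beta(f_k)+\nabla_v\cdot\big((E_k+v\wedge B_k)\beta(f_k)\big)=L_k(f_k)+G_k(f_k)+\mu_k,\label{eqk}\\
\partial_t\rho_k+\delta^h\,\nabla_x\cdot j_k=0,\qquad
\partial_tE_k-\delta^h\,\nabla_x\wedge B_k=-j_k,\qquad
\partial_tB_k+\delta^h\,\nabla_x\wedge E_k=0.\label{lineark}
\end{gather}
From now on, constants are independent of $k$. By \eqref{young} and \eqref{entropyk}, uniformly in $t$, the fields are bounded in $L^2$ and $f_k(1+|v|^2+\log^+f_k)$ is bounded in $L^1_\loc(dx;L^1(dv))$.

Test \eqref{eqk} against $\varphi\in C_c^\infty(\R^6)$, $\varphi\geq 0$, on a time interval $(s,t]$. By Lemma \ref{operator},
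\begin{equation}\label{almost}
\iint\big(\beta(f_k(t))-\beta(f_k(s))\big)\varphi\,dxdv=\int_{(s,t]\times\R^6}\varphi\,d\big(G_k(f_k)+\mu_k\big)+O(t-s+h).
\end{equation}
As $\beta$ is bounded, $G_k(f_k)+\mu_k$ has bounded mass on compact sets.

Fix $R$ and let $K=\{|x|\le R,\ |v|\le R\}$. Let $\|u\|_*$ be the supremum of $\iint u\psi\,dxdv$ over the functions $\psi$ supported in $K$ that are measurable in $x$ and $C^2$ in $v$, with $|\partial_v^\alpha\psi|\le1$ for $|\alpha|\le2$. Between two grid times, \eqref{eqk} contains no derivative in $x$. Hence, for every $T$,
\begin{equation}\label{steps}
\sup_{t_{n-1}\le t<t_n}\|\beta(f_k(t))-\beta(f_k(t_{n-1}))\|_*+\|\Gamma^n\|_*\le c_n,\qquad\sum_{t_n\le T}c_n\le C_T,
\end{equation}
where $c_n=Ch+(G_k(f_k)+\mu_k)((t_{n-1},t_n]\times K)$.

\section{Weak stability of the approximation}

Subsequences are extracted without relabeling. We first construct the limit, using the conservation of mass to obtain continuity in time, as in \cite{Ars}.

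Let $\varphi\in C_c^\infty(\R^6)$ be non-negative, and let $s<t$ and $\eps>0$. Apply \eqref{almost} to $\beta(y)=y/(1+y/N)$. The bound on $f_k\log^+f_k$ shows that $f_k(t)-\beta(f_k(t))\to0$ in $L^1_\loc$ as $N\to\infty$, uniformly in $k$ and $t$. Therefore
\[
\iint(f_k(t)-f_k(s))\varphi\,dxdv\ge-\eps-C_\eps(t-s+h).
\]
Choose $\chi\in C_c^\infty(\R^3)$ with $\varphi(x,v)\le\chi(x)$. The same lower bound holds for $\chi-\varphi$, because the energy bound allows us to cut off large velocities with a uniformly small error. By \eqref{lineark}, $\int(\rho_k(t)-\rho_k(s))\chi\,dx=O(t-s+h)$. Subtracting, we obtain the two-sided estimate
\[
\Big|\iint(f_k(t)-f_k(s))\varphi\,dxdv\Big|\le\eps+C_\eps(t-s+h).
\]
The fields satisfy the same estimate, directly from \eqref{lineark}. The Dunford-Pettis theorem and the Arzel\`a-Ascoli diagonal argument now provide a subsequence and a weakly continuous $U=(f,E,B)$ such that
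\begin{equation}\label{weak}
U_k(s_k)\rightharpoonup U(t)\quad\text{in }L^1_\loc\big(dx;L^1((1+|v|)dv)\big)\times L^2\times L^2,\quad\text{whenever }s_k\to t .
\end{equation}
In particular $U(0)=U^\ini$.

Two lemmas upgrade this to strong convergence. The first is an averaging lemma in the spirit of \cite{GLPS,DLVM}; time-discrete versions for other schemes appear in \cite{BD99,HMV}.

\begin{lemma}\label{averaging}
For admissible $\beta$ and $\varphi\in C_c^\infty(\R^6)$, the sequence $\int\beta(f_k)\varphi\,dv$ is relatively compact in $L^1([0,T]\times\R^3)$ for every integer $T$.
\end{lemma}

\begin{proof}
Let $K$ contain the support of $\varphi$. Set $u(t)=\beta(f_k(t_n))\varphi$ for $t\in[t_n,t_{n+1})\subset[h,T)$, and $u(t)=0$ for all other $t\in\R$. By \eqref{steps}, $\varrho=\int u\,dv$ differs from $\int\beta(f_k)\varphi\,dv$ by $O(h)$ in $L^1([0,T]\times\R^3)$. It is thus enough to consider $\varrho$. Put
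\[
\Sigma=\frac{u(t)-u(t-h)}h+v\cdot\nabla_xu .
\]
On $[t_n,t_{n+1})$ with $2\le n<kT$, \eqref{jump} gives
\[
h\Sigma=\varphi\big[\beta(f_k(t_n^-))-\beta(f_k(t_{n-1}))+\Gamma^n\big]+h\beta(f_k(t_n))\,v\cdot\nabla_x\varphi .
\]
For $n=1$ one must add $\varphi\beta(f^\ini)$, and for $n=kT$ one has $h\Sigma=-u(t-h)$. Both terms are bounded. By \eqref{steps},
\begin{equation}\label{source}
|\langle\Sigma,\Psi\rangle|\le C\max_{|\alpha|\le2}\|\partial_v^\alpha\Psi\|_\infty .
\end{equation}

Let $\Delta_q$, $q\geq1$, be the Littlewood-Paley projection in $x$ onto $|\xi|\sim2^q$. Given $\psi\in C_c^\infty(\R\times\R^3)$ and $1\le\ell\le2^q$, the function
\[
\Psi(t,x,v)=\int_0^\infty e^{-\ell s}\sum_{n\ge0}e^{-s/h}\frac{(s/h)^n}{n!}\,(\Delta_q\psi)(t+nh,x+sv)\,ds
\]
solves the dual equation $\ell\Psi+h^{-1}(\Psi(t)-\Psi(t+h))-v\cdot\nabla_x\Psi=\Delta_q\psi$. Hence
\[
\langle\Delta_q\varrho,\psi\rangle=\ell\langle u,\Psi\rangle+\langle\Sigma,\Psi\rangle .
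\]
Each derivative in $v$ costs a factor $s2^q$ in the formula for $\Psi$. So \eqref{source} bounds the last term by $C2^{2q}\ell^{-3}\|\psi\|_\infty$. For the other term, take the Fourier transform in $(t,x)$:
\[
\int_{|v|\le R}\ell^2|\hat\Psi(\tau,\xi,v)|^2dv\le|\widehat{\Delta_q\psi}|^2\int_{|v|\le R}\frac{\ell^2\,dv}{\ell^2+(v\cdot\xi+h^{-1}\sin h\tau)^2}\le C\ell2^{-q}|\hat\psi|^2 .
\]
Since $u$ is bounded in $L^2$, the choice $\ell=2^{3q/4}$ yields
\[
|\langle\Delta_q\varrho,\psi\rangle|\le C2^{-q/8}(\|\psi\|_2+\|\psi\|_\infty).
\]
The high frequencies of $\varrho$ are therefore uniformly small in $L^1_\loc$.

The low frequencies form the convolution in $x$ of $\varrho$ with a fixed Schwartz function. This is a step function of $t$, and it is bounded in $BV(dtdx)$ because of \eqref{source} and
\[
h^{-1}(\varrho(t)-\varrho(t-h))=\int\Sigma\,dv-\nabla_x\cdot\int vu\,dv .
\]
It is thus relatively compact in $L^1_\loc$, and the lemma follows.
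\end{proof}

The second lemma involves only the velocity variable. It is the one place where (H3) is used.

\begin{lemma}\label{velocity}
Let $g_k(v)\ge0$ be such that $H(g_k)+D_k(g_k)$ is bounded along a sequence of indices $k\to\infty$. Then a subsequence converges almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{young}, we may assume that $g_k\rightharpoonup g$ in $L^1$ and $w_k=\sqrt{g_k}\rightharpoonup w$ in $L^2$. By convexity, $g\ge w^2$. Let $\chi$ be the indicator function of a ball, and let $u_k=\chi(w_k-w)$. Fix $m$ and set
\[
A_m(z)=\int b_m\,d\sigma,\qquad a=\frac{e^{-|z|^2}b_m}{1+A_m},\qquad A(z)=\int a\,d\sigma=\frac{e^{-|z|^2}A_m}{1+A_m}.
\]
We have $4(\sqrt y-\sqrt{y'})^2\le(y-y')\log(y/y')$, and $b_m\le b_k$ for $k\ge m$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{CS}
\Big|\iiint a\,(w_kw_{k*}-w_k'w_{k*}')\,u_k\Big|\le D_k(g_k)^{1/2}\|u_k\|_2\,\eps_m\le C\eps_m,\qquad
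\eps_m^2=\int\frac{e^{-2|z|^2}A_m}{(1+A_m)^2}\,dz .
\end{equation}
By (H3), $\eps_m\to0$ as $m\to\infty$. We let $k\to\infty$ in each of the two terms on the left.

The first term is $\int(A*w_k)\,w_ku_k\,dv$. Since $A\in L^2$, we have $A*w_k\to A*w$ locally uniformly. Moreover $w_ku_k=\chi(g_k-w_kw)\rightharpoonup\chi(g-w^2)$ in $L^1$. So this term tends to $\int\chi\,(A*w)(g-w^2)\,dv$.

By the collision symmetry, the second term is $\iint w_kw_{k*}\,Pu_k\,dvdv_*$, where
\[
Pu=\int a(z,\sigma)\,u\Big(V+\frac{|z|}2\sigma\Big)d\sigma,\qquad V=\frac{v+v_*}2 .
\]
Plancherel's formula in $V$ reads
\[
\|Pu_k\|_{L^2(dVdz)}^2=C\int|\hat u_k(\xi)|^2p(\xi)\,d\xi,\qquad p(\xi)=\int\Big|\int a(z,\sigma)e^{i|z|\sigma\cdot\xi/2}d\sigma\Big|^2dz\le\|A\|_2^2 .
\]
The Fourier transform of an integrable density on $\mathbb S^2$ vanishes at infinity. Indeed, $\int e^{i\sigma\cdot\xi}d\sigma=4\pi\sin|\xi|/|\xi|$, and combinations of plane waves are dense in $L^1(\mathbb S^2)$. By dominated convergence, $p(\xi)\to0$ as $|\xi|\to\infty$. On the other hand, $\hat u_k$ is bounded in $L^2\cap L^\infty$ and tends to $0$ pointwise. Hence $Pu_k\to0$ in $L^2$, and the second term tends to $0$.

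Thus \eqref{CS} becomes $\int\chi\,(A*w)(g-w^2)\,dv\le C\eps_m$. As $m\to\infty$, $A$ increases to $e^{-|z|^2}$, and we conclude that
\[
\big(e^{-|\cdot|^2}*w\big)(g-w^2)=0\quad\text{almost everywhere.}
\]
If $w\not\equiv0$, then $g=w^2$, so $w_k\to w$ in $L^2$. If $w\equiv0$, then $w_k\to0$ in $L^1_\loc$, because $w_k\ge0$. In both cases a subsequence converges almost everywhere.
\end{proof}

We combine the two lemmas at each point $(t,x)$ separately. Let $y_k=1/(1+f_k)$. Extract a subsequence along which $y_k$ and $y_k^2$ have weak-$*$ limits $y$ and $Y$ in $L^\infty$. Both $1-y_k$ and $1-y_k^2$ are admissible functions of $f_k$. We apply Lemma \ref{averaging} to a countable family of test functions and extract again. Then, for almost every $(t,x)$,
\[
y_k(t,x,\cdot)\rightharpoonup y(t,x,\cdot),\qquad y_k^2(t,x,\cdot)\rightharpoonup Y(t,x,\cdot)\qquad\text{weakly-$*$ in }L^\infty(dv).
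\]
By \eqref{entropyk} and Fatou's lemma, $\liminf_k\,(H(f_k)+D_k(f_k))(t,x)$ is finite for almost every $(t,x)$. At such a point, Lemma \ref{velocity} provides a subsequence converging for almost every $v$. This subsequence depends on $(t,x)$, but the limits $y$ and $Y$ do not depend on it. Hence $Y=y^2$ almost everywhere, which means that $y_k\to y$ in $L^2_\loc$. After a last extraction, equi-integrability and \eqref{weak} give
\begin{equation}\label{strong}
f_k\to f\quad\text{almost everywhere and in }L^1_\loc .
\end{equation}
By the collision symmetry, $(f_k,f_{k*},f_k',f_{k*}')$ also converges for almost every $(t,x,v,v_*,\sigma)$.

\begin{theorem}\label{existence}
Assume {\rm(H1)--(H3)}, as is the case for every cross-section satisfying the assumptions of \cite{AV}. Let $f^\ini\ge0$ and $E^\ini,B^\ini\in L^2(\R^3)$ satisfy
\[
\int H(f^\ini)\,dx<\infty,\qquad\nabla_x\cdot E^\ini=\int f^\ini dv-1,\qquad\nabla_x\cdot B^\ini=0 .
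\]
Then the Vlasov-Maxwell-Boltzmann system has a global renormalized solution with a defect measure with these data.
\end{theorem}

\begin{proof}
We check that the limit $U$ is a solution. Weak continuity and the initial condition have already been established. The inequality \eqref{entropy} follows at every time from \eqref{entropyk}: use \eqref{weak} and convexity for $\cH$, and \eqref{strong} and Fatou's lemma for $D$.

By \eqref{weak}, the linear equations \eqref{lineark} converge to the continuity equation and to the laws of Amp\`ere and Faraday. These imply that $\nabla_x\cdot E-\rho$ and $\nabla_x\cdot B$ are constant in time, so both Gauss laws hold.

Let $\beta$ be admissible. By \eqref{strong}, $\beta(f_k)\to\beta(f)$ in $L^2_\loc$. Since the fields converge weakly in $L^2_\loc$, the first and third terms of \eqref{eqk} converge. So does the second, because by \eqref{steps} replacing $\delta^h$ with $dt$ changes its action on a test function by $O(h)$. Finally $L_k(f_k)\to L(f)$ by Lemma \ref{operator}. The remaining term $G_k(f_k)+\mu_k$ must then converge in the sense of distributions, and its limit is a non-negative Radon measure. By Fatou's lemma this limit dominates $G(f)$. Thus $G(f)$ is locally integrable, and \eqref{renormalized} holds with
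\begin{equation}\label{nu}
\nu_\beta=\lim_{k\to\infty}\big(G_k(f_k)+\mu_k\big)-G(f)\ge0.
\end{equation}
No further extraction was needed, so the same $U$ serves for all $\beta$.
\end{proof}

\section{Entropy control of the defect measure}

The scheme dissipates entropy through collisions and through the transport steps. By \eqref{entropyk}, we may assume that both contributions converge vaguely on $[0,\infty)\times\R^3$:
\[
D_k(f_k)\rightharpoonup D(f)+\lambda_1,\qquad\pi_k\rightharpoonup\lambda_2 .
\]
Here $\lambda_1\geq0$ by Fatou's lemma, and $\lambda_2\geq0$. The dissipation defect of our approximation is the measure $\lambda=\lambda_1+\lambda_2$.

Let $\beta$ be admissible, with $\kappa=\sup_{y\ge0}y|\beta''(y)|<\infty$. For non-negative numbers $f,f_*,f',f_*'$, write
\[
X=f'f_*'-ff_*,\qquad e=X\log\frac{f'f_*'}{ff_*}.
\]

\begin{lemma}\label{pointwise}
Let $\eps>0$ and $0\le d\le1$. Whenever $e<\infty$,
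\begin{align}
2|X|\,|\beta'(f')-\beta'(f)|&\le f_*'\Gamma(f,f')+f_*\Gamma(f',f)+\kappa e,\label{p1}\\
\beta'(f)|X|\,d&\le\eps e+C_{\eps,\beta}\,f_*d^2 .\label{p2}
\end{align}
\end{lemma}

\begin{proof}
If one of the four numbers vanishes, then $X=0$ and there is nothing to prove. So let all four be positive.

For \eqref{p1} we may assume, by symmetry, that $f<f'$. On $[f,f']$ consider the positive function
\[
w(y)=f_*'(f'-y)+f_*(y-f).
\]
Taylor's formula and the identity $X/(yw)=\frac d{dy}\log(y/w)$ give
\[
\int_f^{f'}|\beta''|\,w\,dy=f_*'\Gamma(f,f')+f_*\Gamma(f',f),\qquad\int_f^{f'}\frac{X^2}{yw}\,dy=e .
\]
Multiply the inequality $2|X|\le w+X^2/w$ by $|\beta''(y)|$, which is at most $\kappa/y$, and integrate. This gives \eqref{p1}.

For \eqref{p2} we use the dichotomy of \cite{DL}. Choose $\Lambda>1$ with $\eps\log\Lambda\ge\|\beta'\|_\infty$. If $f'f_*'>\Lambda ff_*$, then $\beta'(f)|X|\le\eps e$. Otherwise $X^2\le e\max(f'f_*',ff_*)\le\Lambda eff_*$, and \eqref{p2} follows from Young's inequality, because $y\beta'(y)^2$ is bounded.
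\end{proof}

\begin{theorem}\label{refined}
Assume {\rm(H1)--(H3)}. The solution constructed above satisfies, for every $t>0$,
\[
\cH(U(t))+\int_0^t\!\!\int D(f)\,dxds+\lambda\big([0,t)\times\R^3\big)\le\cH(U^\ini).
\]
Moreover, for every admissible $\beta$ with $y\beta''(y)$ bounded and every non-negative $\Phi\in C_c^\infty([0,\infty)\times\R^3)$,
\[
\int\Phi(t,x)\,d\nu_\beta(t,x,v)\le2\,\|y\beta''(y)\|_\infty\int\Phi\,d\lambda .
\]
\end{theorem}

Since $y|\beta''|\le[\beta'+y\beta'']^-+\beta'$, the constant is at most the one stated in \cite{ASR} for inverse power potentials. In particular, the constant of \cite{ASR} is infinite when $y\beta''$ is unbounded.

\begin{proof}
The first inequality follows from \eqref{entropyk}, because $[0,t)\times\R^3$ is relatively open. For the second, fix $\zeta\in C_c^\infty(\R^3_v)$ with $0\le\zeta\le1$. We estimate the two contributions to \eqref{nu} against $\Phi\zeta$.

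Let $\zeta_\wedge=\min(\zeta,\zeta')$ and $d=\zeta-\zeta_\wedge$, where $\zeta'=\zeta(v')$. By Lemma \ref{pointwise}, the quantity
\begin{align*}
N(f)={}&\tfrac14\big(f_*'\Gamma(f,f')\zeta+f_*\Gamma(f',f)\zeta'\big)+\big(\tfrac\kappa4+\eps\big)e+C_{\eps,\beta}f_*d^2\\
&-\tfrac12X\big(\beta'(f)-\beta'(f')\big)\zeta_\wedge-\beta'(f)Xd
\end{align*}
is non-negative. It is also lower semi-continuous in $(f,f_*,f',f_*')$. By the collision symmetry, the second line integrates against $b_k$ to $-\int\beta'(f)Q_k(f,f)\zeta\,dv$. Hence, for any density $g\in L^1_2$,
\begin{equation}\label{N}
\iiint b_kN(g)=(\kappa+4\eps)D_k(g)-\frac12\int G_k(g)\zeta\,dv-\langle L_k(g),\zeta\rangle+C_{\eps,\beta}\iiint b_k\,g_*d^2 .
\end{equation}
Integrate \eqref{N} against $\Phi$, once with $g=f_k$ and once with $g=f$. As $k\to\infty$, the last two terms have the same limits in both cases. This follows from Lemma \ref{operator} and from the bound $\iint b\,d^2\,dvd\sigma\le C\omega(v_*)$, which holds because $d\le C\min(1,|z|\theta)$ and $d=0$ for $v$ outside the support of $\zeta$. For $g=f$, the other terms converge monotonically. For $g=f_k$, we apply Fatou's lemma to the left-hand side. Comparing the two limits, we find
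\[
\limsup_{k\to\infty}\int\big(G_k(f_k)-G(f)\big)\Phi\zeta\,dtdxdv\le2(\kappa+4\eps)\int\Phi\,d\lambda_1 .
\]

It remains to treat $\mu_k$. At a transport step, let $J_\beta=\beta(\cR f^-)-\cR\beta(f^-)$. The functions $-\beta$ and $\kappa\eta+\beta$ are convex, so Jensen's inequality gives $0\le J_\beta\le\kappa J$. By \eqref{jump}, $\Gamma(f^+,f^-)=(1+hv\cdot\nabla_x)J_\beta$. We integrate by parts, sum over the steps and use the bound on the total mass of $\pi_k$:
\[
\int\Phi\zeta\,d\mu_k\le\kappa\int\Phi\,d\pi_k+Ch\longrightarrow\kappa\int\Phi\,d\lambda_2 .
\]
Adding the two estimates and letting $\eps\to0$, we obtain $\int\Phi\zeta\,d\nu_\beta\le2\kappa\int\Phi\,d\lambda$. Letting $\zeta$ increase to $1$ completes the proof.
\end{proof}

\end{document}
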